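# Kinematic space and the orbit method beyond the vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Penna and Zukowski identified the kinematic space of pure AdS$_{d+1}$ with a coadjoint orbit of $SO(d,2)$, and matched the Crofton and Kirillov–Kostant forms on a time slice of AdS$_3$. They doubted that orbits could compute bulk lengths once the bulk symmetry is broken. We prove that they can. In every asymptotically AdS spacetime with boundary $\mathbb R\times S^{d-1}$, the space of spacelike geodesics issuing from the boundary covers the same orbit, exactly as in global AdS. No isometry, field equation or condition on the interior is needed. The Kirillov–Kostant form equals the Crofton form in every dimension, and it computes the volumes of spacelike surfaces of any codimension greater than one. The bulk metric is recorded in the involution of the orbit that reverses geodesics. We show that this involution determines the Fefferman–Graham expansion. For analytic, simply connected spacetimes, the conformal generators that commute with it are exactly the bulk Killing fields. For smooth, asymptotically simple spacetimes obeying the averaged null energy condition, conservation of all the orbit charges forces constant curvature.

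## 1 Introduction

Many of the bulk quantities that are simplest to describe in a holographic CFT are extended objects, such as geodesics and extremal surfaces. Kinematic space collects these objects into a manifold. For AdS$_3$ it carries a two-form, the Crofton form, which is built from entanglement entropy and whose integrals are lengths of bulk curves [1]. In higher dimensions it has been defined using spacelike geodesics, extremal surfaces or causal diamonds, and these definitions agree in the vacuum [2, 3].

Penna and Zukowski [4] showed that the vacuum kinematic space is a coadjoint orbit of the conformal group. On a time slice of AdS$_3$ they also showed that the Crofton form is the Kirillov–Kostant form. They left two questions open. One is how the orbit's symplectic form is related to the Kähler-like potential in higher dimensions. The other is whether any of this extends to less symmetric or time-dependent spacetimes. On the second they were pessimistic: orbits of the unbroken isometry group are too small, while the asymptotic group appears insensitive to the interior.

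In this paper we answer both questions, using the definition by geodesics. The idea is to label a geodesic by its position and momentum at *one* end. The conformal group acts transitively on these labels in any state. Since geodesic flow is symplectic, the form defined at the boundary is also the form that measures volumes in the interior. Each end of a geodesic then supplies its own set of conformal charges, and the bulk geometry appears in the difference between the two sets.

**Relation to Previous Work**: Several ingredients are known. Orbits of boosts are cotangent bundles of flag manifolds [5], and the affine bundle that appears below is the bundle of Weyl structures of conformal geometry [6]. For Riemannian asymptotically hyperbolic manifolds, Graham, Guillarmou, Stefanov and Uhlmann [7] identified incoming geodesics symplectically with the cotangent bundle of the boundary and found the Weyl transformation law (3.5). They also recovered the boundary Taylor series of the metric from short geodesics. Sections 3.1 and 4.1 adapt these ideas to Lorentzian signature.

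Differential entropy [8, 9] and covariant Crofton formulas [10] are known for curves in time-dependent three-dimensional spacetimes. Crofton formulas are also known for hypersurfaces of Riemannian and Finsler manifolds [11] and in pseudo-Riemannian space forms [12]. Our proof of the volume formulas uses the symplectic reduction argument of [11]. Recent holographic extensions treat subregions of a vacuum slice [13] and two-sided AdS$_3$ black holes [14]. Paternain and Woolgar [15], following [16], proved rigidity of AdS from the refocusing of null geodesics. Their cases are stationary spacetimes (up to a conformal factor), and three or four dimensions with the null energy condition and a causality assumption. The last step of Appendix B is a version of their focusing argument.

To our knowledge, the identification of the Crofton and Kirillov–Kostant forms in an arbitrary state is new. So are the characterizations of bulk isometries and of AdS by the orbit charges.

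**Outline**: Section 2 describes the orbit and reviews pure AdS. Section 3 proves the orbit and Crofton statements for a general spacetime. Section 4 shows where the bulk geometry is stored, and Section 5 discusses what remains open. Appendix A completes the analysis of geodesics near the boundary. Appendix B uses null geodesics to prove the rigidity result. Throughout, $d\ge2$ and the AdS radius is one.

## 2 The orbit method

A Lie group acts on the dual $\mathfrak g^*$ of its Lie algebra. Each orbit of this action is symplectic, with Kirillov–Kostant form

$$\omega_K(A\cdot\mu,B\cdot\mu)=\mu([A,B]),\qquad A,B\in\mathfrak g. \tag{2.1}$$

The orbit method obtains unitary representations by quantizing these manifolds [17]. We need only one orbit.

### 2.1 The orbit of a boost

Let $E$ be the set of pairs of null vectors $X,Y\in\mathbb R^{2,d}$ with $\langle X,Y\rangle=-1$. Such a pair is equivalent to an orthonormal pair consisting of a timelike and a spacelike vector. Hence $E$ is connected for $d\geq 2$, and the identity component of $SO(d,2)$ acts transitively on it. Each pair defines an element of $\mathfrak{so}(d,2)^*$,

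$$\mu_{X,Y}(A)=\langle Y,AX\rangle. \tag{2.2}$$

Under the trace form this is a multiple of the boost with eigenlines $\mathbb RX$ and $\mathbb RY$. Two pairs therefore give the same functional exactly when they are related by $(X,Y)\mapsto(cX,Y/c)$ with $c\ne0$. The image of $E$ is the orbit found in [4],

$$\mathcal O=E/\mathbb R^\times=\frac{SO(d,2)}{SO(1,1)\times SO(d-1,1)}. \tag{2.3}$$

The map $\mu_{X,Y}\mapsto[X]$ makes $\mathcal O$ a bundle over the projectivized null cone $Q$.

Consider the one-form $\Theta=\langle Y,dX\rangle$ on $E$. On the vector fields generated by $A$ and $B$,

$$d\Theta(A,B)=\langle AY,BX\rangle-\langle BY,AX\rangle=-\langle Y,[A,B]X\rangle. \tag{2.4}$$

Thus $\omega_K$ pulls back to $-d\Theta$.

### 2.2 Example: pure AdS

The unit speed spacelike geodesics of the hyperboloid $\langle P,P\rangle=-1$ are

$$P(s)=e^{-s}X+\tfrac12e^{s}Y,\qquad (X,Y)\in E.$$

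A direct computation gives

$$\langle\dot P,AP\rangle=\langle Y,AX\rangle,\qquad \langle\dot P,dP\rangle=\Theta+ds. \tag{2.5}$$

The first equation says that the point of $\mathcal O$ assigned to a geodesic is its list of Killing charges. Even here the assignment is a covering rather than a bijection, since $P$ and $-P$ have the same charges. For global AdS the covering has infinitely many sheets.

The first equation in (2.5) relies on bulk isometries. We will see that the second has a counterpart in any asymptotically AdS spacetime.

## 3 Kinematic space is a coadjoint orbit in any state

### 3.1 Kinematic space for asymptotically AdS spacetimes

Let $(M,g)$ be a Lorentzian manifold of dimension $d+1$ with a conformal boundary $\mathscr I$, near which

$$g=\frac{dz^2+h_z}{z^2}. \tag{3.1}$$

Here $h_z$ is a family of Lorentzian metrics on $\mathscr I$, smooth for $z>0$. In this section we assume only that $h_z$ and all its $x$-derivatives are continuous down to $z=0$. This allows the logarithms and fractional powers of Fefferman–Graham expansions. The interior is arbitrary, and may contain horizons, singularities or other boundaries.

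We define kinematic space $\mathcal K$ as the set of oriented, inextendible spacelike geodesics whose initial end converges to a point of $\mathscr I$. In global AdS this is the set of all oriented spacelike geodesics.

Let $\mathcal U\subset T^*M$ be the set of unit covectors $g(\dot\gamma,\cdot)$ along geodesics in $\mathcal K$, and let $\alpha$ be the canonical one-form restricted to $\mathcal U$. Near $\mathscr I$, write a unit covector as $\zeta\,dz+p_a\,dx^a$.

**Lemma.** *Along each $\gamma\in\mathcal K$, the pair $(x,p)$ has a limit at the initial end, and taking this limit is a bijection $\mathcal K\to T^*\mathscr I$. The set $\mathcal U$ is open in the unit cotangent bundle and projects smoothly onto $\mathcal K$. On $\mathcal U$,*

$$\alpha=\theta+d\hat s, \tag{3.2}$$

*where $\theta$ is the canonical one-form of $T^*\mathscr I$, and $\hat s$ is the arclength normalized by $\hat s-\log z\to0$ at the initial end.*

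To prove this, solve the constraint $z^2\big(\zeta^2+h_z^{-1}(p,p)\big)=1$ on the branch $\zeta>0$. The solution is $\zeta=1/z-H$, with

$$H(z,x,p)=\frac{z\,h_z^{-1}(p,p)}{1+\sqrt{1-z^2h_z^{-1}(p,p)}}. \tag{3.3}$$

Then $\alpha=p\cdot dx-H\,dz+d\log z$. Geodesics are the characteristic curves of $d\alpha$, so they solve Hamilton's equations for $H$ with $z$ as time.

The function $H$ and its $(x,p)$-derivatives are continuous at $z=0$. Each initial value $(x_0,p_0)\in T^*\mathscr I$ therefore determines a unique solution, depending smoothly on $(x_0,p_0)$. For small $z>0$, the variables $(z,x_0,p_0)$ are local coordinates on the unit cotangent bundle. The Hamilton–Jacobi identity reads

$$p\cdot dx-H\,dz=p_0\cdot dx_0+dW,\qquad W=\int_0^z(p\cdot\partial_pH-H)\,dz'. \tag{3.4}$$

So $\alpha=\theta+d(W+\log z)$. Since $\alpha$ equals one on the generator of geodesic flow, $W+\log z$ is an arclength parameter. Since $W\to0$, it equals $\hat s$. Geodesic flow preserves $\alpha$ and shifts $\hat s$ by a constant, so it carries (3.2), openness and smoothness into the interior.

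It remains to show that every geodesic in $\mathcal K$ is one of these solutions. This needs a separate argument because $h_z$ is indefinite, and we give it in Appendix A. $\square$

From now on $(x,p)$ denotes the limiting values. By (3.2), the form

$$\omega=-d\theta=dx^a\wedge dp_a$$

is the natural symplectic form on the space of geodesics, obtained by reducing $-d\alpha$.

The coordinate $p$ depends on the conformal frame. If $z$ is replaced by a defining function asymptotic to $e^{w(x)}z$, then $\hat s$ shifts by $w(x)$ while $\alpha$ is unchanged. Hence

$$h_0\to e^{2w}h_0,\qquad \theta\to\theta-dw. \tag{3.5}$$

This inhomogeneous shift is what selects the orbit.

### 3.2 Orbit interpretation

Suppose that the boundary is conformally flat, and is presented by a map $X$ from $\mathscr I$ to the null cone of $\mathbb R^{2,d}$ with $\langle dX,dX\rangle=h_0$. The main examples are

$$X=(\cos t,\sin t,\vec n)\ \text{ on }\ \mathbb R\times S^{d-1},\qquad X=\Big(\tfrac{1+x^2}2,\;x^a,\;\tfrac{1-x^2}2\Big)\ \text{ on }\ \mathbb R^{1,d-1}.$$

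For $d=2$, choosing $X$ also selects an $\mathfrak{so}(2,2)$ inside the infinite-dimensional conformal algebra.

Given $(x,p)\in\mathcal K$, there is a unique null vector $Y$ with

$$\langle Y,X\rangle=-1,\qquad \langle Y,\partial_aX\rangle=p_a. \tag{3.6}$$

Indeed, $X$ and the $\partial_aX$ span $X^\perp$, so (3.6) fixes $Y$ up to adding a multiple of $X$. The condition $\langle Y,Y\rangle=0$ fixes that multiple. We define $\mu:\mathcal K\to\mathcal O$ by $\mu(x,p)=\mu_{X,Y}$.

For $A\in\mathfrak{so}(d,2)$, the vector $AX$ is tangent to the cone, so $AX=\xi^a\partial_aX-\sigma X$ for some $\xi$ and $\sigma$. Differentiating $\langle dX,dX\rangle$ along $\xi$ gives $\mathcal L_\xi h_0=2\sigma h_0$. The component of $\mu$ along $A$ is then

$$\mu_\xi=p_a\xi^a+\sigma. \tag{3.7}$$

For instance, translations and dilatations of Minkowski space give $p_a$ and $x\cdot p+1$.

**Result 1.** *For every such spacetime, $\mu$ is independent of the conformal frame, is a local diffeomorphism, and satisfies*

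$$\mu^*\omega_K=\omega. \tag{3.8}$$

*If $\mathscr I$ is Minkowski space, $\mu$ identifies $\mathcal K$ with an open dense subset of $\mathcal O$. If $\mathscr I=\mathbb R\times S^{d-1}$, then $\mu$ is a covering of $\mathcal O$ with deck group $\mathbb Z$. In that case the universal cover of the connected conformal group acts transitively on $\mathcal K$, with moment map $\mu$. A bulk isometry that extends smoothly to $\mathscr I$, and restricts there to an element of this group, acts on $\mathcal K$ as that element does.*

First, a change of frame sends $X\to e^wX$ and $p\to p-dw$. Equation (3.6) is then solved by $e^{-w}Y$, so $\mu$ is unchanged.

Next, $\mu$ lies over the local diffeomorphism $[X]:\mathscr I\to Q$, and by (3.6) it is a diffeomorphism on each fiber. Thus $\mathcal K$ is the pullback of the bundle $\mathcal O\to Q$ along $[X]$. Equation (3.6) also says that $\Theta$ pulls back to $\theta$, so (2.4) gives (3.8).

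For Minkowski space, $[X]$ is an embedding with dense image. For the cylinder it is a covering, with deck group generated by $(t,\vec n)\mapsto(t+\pi,-\vec n)$. The map $\mu$ inherits these properties. The action of a simply connected group on $\mathcal O$ lifts to any covering. The lifted action has open orbits, so it is transitive on the connected space $\mathcal K$.

Finally, let a group element $\Lambda$ act on $\mathscr I$ by $\phi$, with $\phi^*h_0=e^{2w}h_0$. On pairs it acts by $(X,Y)\mapsto(e^w\Lambda X,e^{-w}\Lambda Y)$, so it pulls $\theta$ back to $\theta-dw$. An isometry extending $\phi$ preserves $\alpha$ and shifts $\hat s$ by $w$, so it also pulls $\theta$ back to $\theta-dw$. Two maps of $T^*\mathscr I$ that lie over the same $\phi$ and give the same pullback of $\theta$ are equal. $\square$

In pure AdS, comparing (3.2) with (2.5) shows that $\mu$ is the identification of [4]. In general the conformal group acts on geodesics without acting on bulk points. It moves the initial data and then lets the geodesic propagate in the fixed metric $g$.

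### 3.3 Symplectic and Kähler structure

Let $\mathcal K_2\subset\mathcal K$ consist of the geodesics with both ends on $\mathscr I$. It is open by the Lemma. Reversing orientation defines a smooth involution $R:\mathcal K_2\to\mathcal K_2$. The renormalized length is

$$L=\lim_{\epsilon\to0}\big(\ell_\epsilon+2\log\epsilon\big),$$

where $\ell_\epsilon$ is the length that remains after cutting off both ends at $z=\epsilon$.

**Result 2.** *On $\mathcal K_2$,*

$$dL=-\theta-R^*\theta. \tag{3.9}$$

*In particular $R^*\omega=-\omega$. Wherever the initial and final endpoints $(x,y)$ are local coordinates,*

$$\mu^*\omega_K=\frac{\partial^2L}{\partial x^a\partial y^b}\,dy^b\wedge dx^a. \tag{3.10}$$

To see this, apply (3.2) to a covector and to its negative, and add. The form $\alpha$ changes sign, and the two normalized arclengths sum to $L$. This gives (3.9). In endpoint coordinates, (3.9) says $p=-\partial_xL$, and (3.10) follows from (3.8). $\square$

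Take $d=2$, and suppose that $\gamma$ is the geodesic computing the entropy of its interval, so that $S=L/4G$. Then the right side of (3.10) is $4G$ times the covariant Crofton form of [10], up to orientation. On a static slice it restricts to the form of [1]. The Crofton form therefore equals the Kirillov–Kostant form in any state.

In any dimension, fixing $x$ or fixing $y$ gives two Lagrangian foliations. Together with $\omega$ they define the split-signature metric $\partial_{x^a}\partial_{y^b}L\,dx^ady^b$. This is a para-Kähler structure with potential $L$. In Poincaré AdS, $L=\log(x-y)^2$, which reproduces the metric and potential of [2, 3] up to normalization. Equation (3.10) is thus the higher-dimensional relation anticipated in [4].

### 3.4 Crofton formulas

Let $\Sigma\subset M$ be a compact spacelike submanifold of dimension $k$, with $1\le k\le d-1$. Let $\beta_k$ be the volume of the Euclidean unit $k$-ball, and $D$ the bundle of open unit balls in $T\Sigma$.

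Given a spacelike unit normal field $n$ along $\Sigma$, let $c(q,u)$, for $(q,u)\in D$, be the geodesic through $q$ with tangent

$$u+\sqrt{1-|u|^2}\;n.$$

Also let $\tau$ send a point of the unit tangent bundle $S\Sigma$ to the geodesic tangent to it.

**Result 3.** *If $c(q,u)\in\mathcal K$ for almost every $(q,u)$, then for any choice of $n$,*

$$\operatorname{Vol}(\Sigma)=\frac1{k!\,\beta_k}\left|\int_D(\mu\circ c)^*\omega_K^k\right|. \tag{3.11}$$

*If $\Sigma$ is closed and all its tangent geodesics belong to $\mathcal K$, then*

$$\operatorname{Vol}(\Sigma)=\frac1{k!\,\beta_k}\left|\int_{S\Sigma}\tau^*\big(\theta\wedge\omega^{k-1}\big)\right|. \tag{3.12}$$

For the proof, identify $T\Sigma$ with $T^*\Sigma$, and let $\lambda$ be its canonical one-form. A variation of $q$ is orthogonal to $n$, so $\alpha$ pulls back to $\lambda$ on $D$. By (3.2), $c^*\omega=-d\lambda$ on the open set where $c$ takes values in $\mathcal K$. With the symplectic orientation,

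$$\int_D(d\lambda)^k=k!\,\beta_k\operatorname{Vol}(\Sigma),$$

which proves (3.11).

On $S\Sigma$ we likewise have $\lambda=\tau^*\theta+d\hat s$. So $\lambda\wedge(d\lambda)^{k-1}$ and $\tau^*\theta\wedge(d\lambda)^{k-1}$ differ by an exact form and have the same integral. By Stokes' theorem that integral is $\int_D(d\lambda)^k$, which proves (3.12). $\square$

Equation (3.11) counts geodesics that meet $\Sigma$, with multiplicity. For a hypersurface in a static slice it is the usual Crofton formula. For $k=d-1$ it gives the area of a codimension-two surface in a time-dependent spacetime.

Equation (3.12) needs no choice of normal. Because $\theta=-\partial_xL\cdot dx$ in endpoint coordinates, it extends differential entropy from $k=1$, $d=2$ to all $k$ and $d$. Results 2 and 3 hold for boundaries that are not conformally flat if $\mu^*\omega_K$ is replaced by $\omega$.

### 3.5 Example: black holes

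Consider Schwarzschild–AdS or BTZ,

$$ds^2=-f\,dt^2+\frac{dr^2}f+r^2d\Omega_{d-1}^2,$$

with horizon radius $r_h$, and let $\mathscr I$ be one boundary. A geodesic in the slice $t=0$ has $p_t=0$, and its angular momentum is the spatial part of $p$. It obeys $\dot r^2=f\,(1-|p|^2/r^2)$. It therefore crosses the bifurcation sphere exactly when $|p|<r_h$, and (3.11) becomes

$$\operatorname{Area}(\text{horizon})=\frac1{\beta_{d-1}}\int_{t=0,\;p_t=0,\;|p|<r_h}\frac{|\mu^*\omega_K^{d-1}|}{(d-1)!}=r_h^{d-1}\operatorname{Vol}(S^{d-1}).$$

For BTZ, the locus $t=p_t=0$ is the entire dS$_2$ orbit of the vacuum. The horizon length is half the Kirillov–Kostant area of a band around its waist. The geodesics in this band never return to $\mathscr I$, so they would be missed by a description in terms of pairs of points of $\mathscr I$.

## 4 Broken symmetry

The orbit and its symplectic form are the same in every state, but the involution $R$ is not. For a conformal Killing field $\xi$ of the boundary, with $\mu_\xi$ given by (3.7), define

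$$\delta_\xi=-\mu_\xi\circ R-\mu_\xi. \tag{4.1}$$

This is the charge measured at the final end minus the charge measured at the initial end. It vanishes in pure AdS by (2.5). Since $R$ reverses $\omega$, it commutes with the Hamiltonian vector field of $\mu_\xi$ exactly when $\delta_\xi$ is locally constant.

In this section we assume that $h_z$ is smooth up to $z=0$. We call the spacetime *analytic* if $g$ is real-analytic on $M$ and $h_z(x)$ is real-analytic in $(z,x)$ up to $z=0$.

### 4.1 Short geodesics

Fix $x_0\in\mathscr I$ and a unit spacelike vector $e$ there. Let $\gamma_r$ be the geodesic with initial data $(x_0,e^\flat/r)$. We call these geodesics *short* when $r$ is small.

Center the coordinates at $x_0$ and rescale $(z,x)$ by $r$. The metric becomes $\big(dz^2+h_{rz}(rx)\big)/z^2$. This is smooth in $r$ down to $r=0$, where it is Poincaré AdS. At $r=0$ the rescaled geodesic is the semicircle

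$$z=\sin\varphi,\qquad x=(1-\cos\varphi)\,e,\qquad ds=d\varphi/\sin\varphi.$$

The Hamiltonian (3.3) depends smoothly on $r$ near both ends, and the middle of the geodesic is a compact segment. So for small $r$ we have $\gamma_r\in\mathcal K_2$, its rescaled data at both ends are smooth in $r$, and $L(\gamma_r)=2\log(2r)+O(r)$.

Now let $F=z^{-2}f_z$ be a symmetric tensor with only boundary components, where $f_z=z^m\kappa+O(z^{m+1})$ and $m\geq1$. Along a geodesic, $F(\dot\gamma,\dot\gamma)=z^2f_z(h_z^{-1}p,h_z^{-1}p)$, with $p$ the running momentum. In rescaled variables the integral of this expression converges uniformly at both ends. Evaluating the leading term on the semicircle gives

$$\int_{\gamma_r}F(\dot\gamma,\dot\gamma)\,ds=c_m\,r^m\,\kappa_{x_0}(e,e)+O(r^{m+1}),\qquad c_m=\int_0^\pi\sin^{m+1}\varphi\,d\varphi>0. \tag{4.2}$$

The same estimate holds, uniformly, if the rescaled metric and initial data are perturbed smoothly by $O(r)$.

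**Result 4.** *If two metrics of the form (3.1) have the same $h_0$, and their involutions agree on all short geodesics, then their families $h_z$ have the same Taylor series at $z=0$. If both are analytic, they coincide near $\mathscr I$.*

Call the metrics $g$ and $g'$. By (3.9), $L(\gamma_r)-L'(\gamma'_r)$ is independent of $r$. It tends to zero as $r\to0$, so it vanishes.

Suppose inductively that $h'_z-h_z=z^m\kappa+O(z^{m+1})$, and set $g_t=g+t(g'-g)$ for $0\le t\le1$. At $r=0$, the map from rescaled momentum to final endpoint is $p\mapsto2p^\sharp/h_0^{-1}(p,p)$, which is a local diffeomorphism. By the implicit function theorem there is a smooth family of $g_t$-geodesics with the same endpoints as $\gamma_r$. It is unique near the semicircle, so it runs from $\gamma_r$ to $\gamma'_r$.

Apply the first variation formula to $\ell_\epsilon$. The endpoint terms are $p\cdot\partial_tx$ evaluated at $z=\epsilon$. They tend to zero uniformly in $t$, because the endpoints on $\mathscr I$ are fixed. Hence

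$$L'-L=\frac12\int_0^1dt\int(g'-g)(\dot\gamma,\dot\gamma)\,ds=\frac12c_m\,r^m\kappa_{x_0}(e,e)+O(r^{m+1}). \tag{4.3}$$

So $\kappa_{x_0}(e,e)=0$ for all $x_0$ and all spacelike $e$. Spacelike vectors form an open cone, so $\kappa=0$. $\square$

As a check, take $d=m=2$ and $\kappa=8\pi G\,T_{ab}$. For an interval of length $\ell=2r$, equation (4.3) gives the first law of entanglement, $\Delta S=\pi\ell^2\,T(e,e)/3$.

### 4.2 Bulk isometries

**Result 5.** *Let the spacetime be analytic, with $\mathscr I$ connected and $M$ connected and simply connected. For a conformal Killing field $\xi$ of $\mathscr I$, the following are equivalent:*

1. *$\delta_\xi=0$ on $\mathcal K_2$.*
2. *$R$ commutes with the vector field generated by $\mu_\xi$.*
3. *$\xi$ is the boundary value of a Killing field of $(M,g)$ that is smooth up to $\mathscr I$.*

We have already seen that 1 implies 2.

Assume 3, and call the Killing field $\Xi$. The boundary components of Killing's equation at leading order give $\Xi^z=\sigma z+O(z^2)$. The conserved quantity $g(\dot\gamma,\Xi)$ then tends to $\mu_\xi$ at the initial end and to $-\mu_\xi\circ R$ at the final end. This gives 1.

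Now assume 2. Near $\mathscr I$, extend $\xi$ by the usual vector field that preserves the gauge (3.1),

$$\Xi=\sigma z\,\partial_z+\Big(\xi^a-\int_0^zz'\,h_{z'}^{ab}\,\partial_b\sigma\,dz'\Big)\partial_a.$$

The $zz$ and $za$ components of $\mathcal L_\Xi g$ vanish. The remaining components are $z^{-2}f_z$, with $f_0=\mathcal L_\xi h_0-2\sigma h_0=0$. The quantity $g(\dot\gamma,\Xi)$ has the same limits as before, and its derivative along $\gamma$ is $\frac12(\mathcal L_\Xi g)(\dot\gamma,\dot\gamma)$. Therefore

$$\delta_\xi(\gamma_r)=\frac12\int_{\gamma_r}(\mathcal L_\Xi g)(\dot\gamma,\dot\gamma)\,ds. \tag{4.4}$$

By 2 the left side is independent of $r$, and by (4.2) it tends to zero. So it vanishes. Using (4.2) inductively, every Taylor coefficient of $f_z$ is zero. Since $f_z$ is analytic in $z$, the field $\Xi$ is Killing on a connected neighborhood of $\mathscr I$.

On a connected, simply connected, real-analytic pseudo-Riemannian manifold, a Killing field defined on a connected open set extends globally [18]. This gives 3. $\square$

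Analyticity was used only at the end. For any smooth metric, 2 implies that $\xi$ extends to a Killing field to infinite order at $\mathscr I$.

### 4.3 Rigidity

For the full conformal algebra, analyticity can be replaced by an energy condition.

**Result 6.** *Let $M$ be connected, with $\mathscr I=\mathbb R\times S^{d-1}$. Suppose that every inextendible null geodesic has both endpoints on $\mathscr I$ and satisfies*

$$\int\operatorname{Ric}(k,k)\,d\lambda\ge0, \tag{4.5}$$

*where $k=d/d\lambda$ is its affinely parametrized tangent. If $\delta_\xi=0$ on $\mathcal K_2$ for all $\xi\in\mathfrak{so}(d,2)$, then $g$ has constant curvature $-1$.*

The proof is in Appendix B. Within this class, the two ends of a geodesic can always assign it the same point of $\mathcal O$ only if the spacetime is locally AdS.

## 5 Discussion

We have separated the vacuum result of [4] into two parts. The orbit, the transitive conformal action and the equality of the Crofton and Kirillov–Kostant forms hold in every state. What is special to the vacuum is that both ends of a geodesic give the same moment map. A fixed symplectic form can measure state-dependent volumes because the family of geodesics meeting a given bulk surface depends on the state.

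The quantization is also independent of the state. Polarize $(\mathcal K,\nu\omega)$, for real $\nu$, along the fibers of $T^*\mathscr I$. Wavefunctions are half-densities on $\mathscr I$, and $\nu\mu_\xi$ becomes

$$-i\big(\xi^a\partial_a+\Delta\,\sigma\big),\qquad \Delta=\tfrac d2+i\nu.$$

These are the standard generators of the spinless principal series. This polarization is real and exists on all of $\mathcal K$. By contrast, the para-Kähler metric exists only where both endpoints serve as coordinates.

Two limitations should be stated. First, for $d>2$ our results concern geodesics. Away from the vacuum these are no longer in natural correspondence with Ryu–Takayanagi surfaces, and we make no claim about the space of those surfaces. Even for $d=2$, the length $L$ is an entanglement entropy only for the geodesics that dominate.

Second, we have not shown that $R$ determines a general smooth metric in the interior. Some hypothesis is necessary, since the metric can be changed in any region that no two-ended geodesic enters. It would be interesting to know whether (4.5) can be dropped from Result 6. The corresponding question for null geodesics is posed in [15].

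## A Geodesics near the boundary

Here we finish the proof of the Lemma. Let a unit speed spacelike geodesic converge to $x_0\in\mathscr I$ at its initial end. In a chart around $x_0$,

$$\dot x^a=z^2h_z^{ab}p_b,\qquad \dot p_a=-\tfrac12z^2\,\partial_ah_z^{bc}\,p_bp_c.$$

In Euclidean coordinate norms these imply

$$|\dot p|\le C\,|p|\,|\dot x| \tag{A.1}$$

near the end. If $p$ vanishes at one point, it vanishes on this whole portion of the geodesic and so has a limit.

Otherwise, parametrize the curve $x(s)$ by its coordinate length. By (A.1), the direction of $p$ turns at a bounded rate. The direction of $\dot x$ is that of $h_z^{-1}p$, and $h_z(x)$ converges to the invertible matrix $h_0(x_0)$. So there is an $l_0>0$ such that, close enough to the end, $\dot x$ stays within an angle $\pi/3$ of a fixed direction on every arc of length $l_0$. Each such arc displaces $x$ by at least $l_0/2$. Since $x$ converges, the total coordinate length must be finite.

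Grönwall's inequality applied to (A.1) now shows that $p$ is bounded and converges. Then

$$(\dot z/z)^2=1-z^2h_z^{-1}(p,p)\to1.$$

So $z$ is monotone near the end. It is increasing, because it tends to zero in the backward direction. The geodesic is therefore the solution of Hamilton's equations for (3.3) with initial value $\lim(x,p)$.

## B Null geodesics

We prove Result 6 in four steps.

**The boundary.** By hypothesis $\mu\circ R=-\mu$, as in AdS. The map $\mu$ is injective over small subsets of $\mathscr I$, so $R$ agrees with the AdS involution on short geodesics. By Result 4, $h_z$ has the Taylor series of global AdS.

For a suitable defining function $\Omega$, the metric $\bar g=\Omega^2g$ therefore agrees to infinite order along $\mathscr I$ with the Einstein static universe $\mathbb R\times S^d$, in which $\mathscr I$ is $\mathbb R$ times the equator. Attach the opposite hemisphere to extend $\bar g$ smoothly across $\mathscr I$. Then $\mathscr I$ is totally geodesic. Null geodesics of $M$ extend as $\bar g$-geodesics and cross $\mathscr I$ transversally.

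**Refocusing.** Consider a null geodesic from $x$ to $y$, with tangent $k$. Let $p$ and $q$ be its tangential momenta at the two ends. Both are timelike, by transversality.

At an interior point, approximate $k$ by vectors $k_m$ with $g(k_m,k_m)=m^2>0$. Near either end, the resulting geodesics obey

$$\frac{dx}{dz}=\frac{h_z^{-1}p}{\zeta},\qquad \frac{dp}{dz}=-\frac{\partial_xh_z^{-1}(p,p)}{2\zeta},\qquad \zeta^2=\frac{m^2}{z^2}-h_z^{-1}(p,p).$$

Near a timelike $p$, the quantity $|\zeta|$ is bounded below. So the right sides are bounded and Lipschitz in $(x,p)$, uniformly in $m$ and $z$. They converge as $m\to0$ for each $z>0$. By Grönwall's inequality and dominated convergence, the approximating geodesics reach $\mathscr I$ at both ends, and their end data converge to $(x,p)$ and $(y,q)$.

Multiply $\delta_\xi=0$ by $m$ and let $m\to0$. The terms involving $\sigma$ drop out, leaving $p(\xi)=q(\xi)$ for all $\xi\in\mathfrak{so}(d,2)$. Setting $V=p^a\partial_aX(x)$ and $V'=q^a\partial_aX(y)$, this says

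$$X(x)\wedge V=X(y)\wedge V'.$$

The vector $V$ is timelike and orthogonal to $X(x)$, so $\mathbb RX(x)$ is the only null line in their span. Hence $[X(y)]=[X(x)]$, which confines $y$ to a discrete set.

The inward null directions at $x$ with a given time orientation form an open hemisphere. By transversality, $y$ depends continuously on the direction. All of these geodesics therefore end at the same point.

**No conjugate points.** Let $\bar\lambda\in[0,\bar\lambda_*]$ be the $\bar g$-affine parameter from $x$ to $y$. Let $\bar B$ be the Jacobi matrix on the positive definite screen $k^\perp/k$, with $\bar B(0)=0$ and $\bar B'(0)=1$. Refocusing gives $\bar B(\bar\lambda_*)=0$, and so $\bar B'(\bar\lambda_*)$ is invertible.

Consider the set of directions for which $\bar B$ is invertible on $(0,\bar\lambda_*)$.

- It is open, because $\bar\lambda_*$ varies continuously and, at both ends, $\bar B$ vanishes with invertible derivative.
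- It is closed. An interior conjugate point gives the index form a negative direction on some $[0,\bar\lambda_1]$ with $\bar\lambda_1<\bar\lambda_*$. This persists under perturbation and forces an interior conjugate point on nearby geodesics.
- It is nonempty. As the direction approaches that of a null geodesic of $\mathscr I$, normalize $dt/d\bar\lambda=1$ at $x$. Then $\Omega$ divided by its initial slope tends to $\sin\bar\lambda$, and $\bar B$ tends to $\sin\bar\lambda$ times the identity, both in $C^1$. So $\bar\lambda_*\to\pi$, and the openness argument applies.

The set is therefore the whole hemisphere.

**Focusing.** For the physical metric, the affine parameter satisfies $d\lambda=d\bar\lambda/\Omega^2$, and the Jacobi matrix of the same congruence is $B=\bar B/\Omega$. The function $\Omega$ has simple zeros at both ends, so $B$ is smooth and invertible on the closed interval $[0,\bar\lambda_*]$. Thus

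$$U=\frac{dB}{d\lambda}B^{-1}=O(\Omega^2)$$

at both ends. The Wronskian of $B$ is constant and tends to zero at the ends, so $U$ is symmetric.

Let $\mathcal R$ be the tidal operator on the screen. Its trace is $\operatorname{Ric}(k,k)$, and $dU/d\lambda+U^2+\mathcal R=0$. Integrating the trace gives

$$\int\operatorname{Ric}(k,k)\,d\lambda=-\int\operatorname{tr}U^2\,d\lambda.$$

Condition (4.5) forces $U=0$, and hence $\mathcal R=0$.

Every null vector of $M$ is tangent to one of these geodesics. So $\operatorname{Riem}(k,v,k,v)=0$ whenever $k$ is null and $v\perp k$. In dimension at least three, this implies that the sectional curvature at each point is independent of the plane [19, Ch. 8]. By Schur's lemma it is constant on $M$, and its value at $\mathscr I$ is $-1$. $\square$
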